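\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{tikz,amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\Chr}{\operatorname{Chr}}
\newcommand{\car}{\operatorname{car}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Tile}{\operatorname{Tile}}
\newcommand{\Prof}{\operatorname{Prof}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cW}{\mathcal{W}}

\title{Comparing Affine Models Is Decidable Exactly up to Three Processes}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Distributed computing models}
\keywords{Affine models, task solvability, decidability, simplicial models}

\begin{document}
\maketitle

\begin{abstract}
An \emph{affine model} is a model of distributed computation obtained by iterating a subcomplex of a subdivided simplex. Wait-freedom, $t$-resilience and $k$-concurrency are all captured by such models. Kuznetsov and Rieutord asked whether one can decide if an affine model solves every task that another one solves, and they gave a positive answer for two processes.
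In this paper, we answer the question for every number of processes. The comparison is decidable for three processes. It is undecidable for four or more, even when the first model is fixed.
The positive result follows from a more general one: in every three-process affine model other than the wait-free model, the solvability of arbitrary tasks is decidable.
Our decision procedure relies on two structures: pseudo-models from epistemic logic, which represent families of protocols, and shapes, which can be read as partial epistemic models and summarise how these protocols behave when a process is never heard from.
\end{abstract}

\section{Introduction}

The topological theory of distributed computing describes a model by the simplicial complex of states that its processes can reach~\cite{HKR}. For wait-free read/write memory, this complex can be taken to be an iterated chromatic subdivision of the input complex~\cite{HS99,BG97}. Many other models are obtained by keeping only part of the subdivision. One fixes a pure subcomplex $A$ of a subdivided simplex, called an \emph{affine task}, and repeats it forever. The result is the \emph{affine model} $A^*$~\cite{GKM14}. Such models capture $t$-resilience~\cite{SHG16}, $k$-set consensus and $k$-concurrency~\cite{GHKR16}, and all fair adversaries~\cite{KRH18}.

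\subparagraph{From tasks to models.}
Gafni and Koutsoupias showed that wait-free solvability of a task is undecidable, already for three processes~\cite{GK99}. One may still hope to decide the \emph{relative} power of two models. Write $A^*\succeq B^*$ when every task solvable in $B^*$ is solvable in~$A^*$. Kuznetsov and Rieutord~\cite{KR20} posed the following problem.
\begin{quote}
Given two affine tasks $A$ and $B$, can one decide whether $A^*\succeq B^*$?
\end{quote}
They solved it for two processes, where there are only five models up to equivalence, and left larger systems open. We know of no later progress.

The usual proof of undecidability does not settle the matter, because it needs an output complex with an arbitrary fundamental group. Here the output complex is~$B$, which lies in the plane for three processes, and in three-dimensional space for four.

\subparagraph{When an agent is never heard from.}
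We take the language of pseudo-models from the work of Goubault, Kniazev, Ledent and Rajsbaum on the epistemic logic of faulty agents~\cite{GKLR}. They allow worlds from which some agents are absent, and describe them by \emph{partial epistemic models}, whose relations are symmetric and transitive but need not be reflexive. To handle distributed knowledge they also use \emph{pseudo-models}~\cite{FHV92,GKLR-lics}, in which a group of agents may distinguish two worlds that none of its members distinguishes.

That paper is not concerned with decidability, but both notions fit our problem. The protocols of a given length form a pseudo-model. Indeed, two protocols may agree on what $a$ and $b$ do when each runs alone, and differ on what they do together. The validity conditions of a task, in turn, bear on the executions where some agent is never heard from, and these are summarised by a partial epistemic model. We will see that, with three agents, a bounded part of this summary is all that matters.

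\subparagraph{Contributions.}
We solve the problem of Kuznetsov and Rieutord for every number of processes.
\begin{itemize}
\item For three processes, there is an algorithm that takes an affine task $A$ other than the whole subdivision, and an arbitrary task, and decides whether $A^*$ solves it (\cref{thm:tasks}). Hence the wait-free model is the \emph{only} three-process affine model in which task solvability is undecidable.
\item For three processes, $A^*\succeq B^*$ is decidable (\cref{cor:three}).
\item For each $n\geq4$, there is one affine task $A$ on $n$ processes such that $A^*\succeq B^*$ is undecidable, given~$B$. The equivalence of two affine models is undecidable as well (\cref{thm:undec}).
\end{itemize}

\subparagraph{Related work.}
Biran, Moran and Zaks characterised the tasks solvable with one failure~\cite{BMZ90}. Herlihy and Rajsbaum studied the decidability of tasks in several models, including models with set agreement objects~\cite{HR97}. Delporte-Gallet et al.\ showed that the set agreement power of a collection of such objects is computable~\cite{DFGK16}. These results concern specific families of models, whereas our affine tasks are arbitrary.

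Several ingredients of our proofs are known. Splitting a vertex whose link is disconnected is the main operation in the characterisation of three-process wait-free tasks by Attiya, Fraigniaud, Paz and Rajsbaum~\cite{AFPR25}. Trading one round for a change of output complex is the idea of round elimination~\cite{Brandt19,FPR22}. Maps from square grids to a graph are governed by a discrete fundamental group~\cite{BKLW01}, which has been used in other undecidability proofs~\cite{GJKS,CGHO25}. Barycentric subdivision is used to pass from complexes to graphs in~\cite{RV26}, as it is here. The new steps are the bounded invariant that makes round elimination terminate, and an affine model whose iterates behave like square grids.

\subparagraph{Plan of the paper.}
\Cref{sec:background} recalls affine models. In \cref{sec:pseudo}, we introduce labelled pseudo-models and their shapes, and show that solvability transfers along morphisms of shapes. The decision procedure is given in \cref{sec:dec}. \Cref{sec:undec}, which depends only on \cref{sec:background}, proves undecidability.

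\section{Background on chromatic complexes and affine models}
\label{sec:background}

\subparagraph{Chromatic complexes.}
Let $\Pi$ be a set of $n$ processes, also called \emph{agents}. All complexes are finite and \emph{chromatic}, unless stated otherwise: each vertex $v$ has a colour $\chi(v)\in\Pi$, and the vertices of a simplex have distinct colours. For $t\subseteq\chi(x)$, we write $x|_t$ for the face of the simplex~$x$ with colours~$t$. A \emph{chromatic map} is a simplicial map that preserves colours. We call a complex \emph{pure} when all its facets have $n$ vertices. Its \emph{dual graph} joins two facets when they share $n-1$ vertices, and it is \emph{strongly connected} when this graph is connected. We write $\bs$ for the simplex with vertex set~$\Pi$.

The \emph{standard chromatic subdivision} $\Chr K$ has a vertex $(p,\sigma)$ for each $\sigma\in K$ and $p\in\chi(\sigma)$. Vertices $(p_i,\sigma_i)$ of distinct colours form a simplex when the $\sigma_i$ are nested, and $p_i\in\chi(\sigma_j)$ implies $\sigma_i\subseteq\sigma_j$. The facets of $\Chr\bs$ correspond to the ordered partitions of $\Pi$, where each agent sees its own block and the earlier ones. This is a geometric subdivision~\cite{Kozlov}, and the mesh of $\Chr^mK$ tends to zero~\cite{HKR}.

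The \emph{carrier} $\car(x)$ of a simplex $x\in\Chr^mK$ is the smallest simplex of $K$ that contains it. For $m\geq1$, the carriers of the vertices of $x$ are nested, and $\car(x)$ is the largest of them. In $\Chr^m\bs$, the carrier is a set of agents containing $\chi(x)$. The vertex with carrier $\{p\}$ is the \emph{corner}~$p$. A vertex is \emph{interior} if its carrier is $\Pi$.

Sending $(p,\sigma)$ to $\sigma|_{\{p\}}$ gives a chromatic map $\Chr K\to K$. Composing such maps gives the \emph{rewinding} maps $\Chr^mK\to\Chr^NK$ for $m\geq N$. They do not increase carriers.

\subparagraph{Affine models.}
We follow the definitions of~\cite{KR20}.

\begin{definition}
An \emph{affine task} is a non-empty pure subcomplex $A\subseteq\Chr^m\bs$, for some $m\geq1$. It is \emph{full} if $A=\Chr^m\bs$. For a pure complex $K$, the \emph{update} $K\odot A\subseteq\Chr^mK$ is obtained by placing a copy of $A$ in each facet of~$K$. We put $A^0=\bs$ and $A^{r+1}=A^r\odot A$.
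\end{definition}

The simplexes of $K\odot A$ are the pairs $(y,z)$ with $y\in K$, $z\in A$ and $\chi(y)=\car(z)$. The carrier of $(y,z)$ in $K$ is~$y$. The update is associative, so that $A^{j+r}=A^j\odot A^r$.

\begin{definition}
A \emph{task} $(I,O,\Delta)$ consists of a pure complex $I$, a complex $O$, and a monotone map $\Delta$ from simplexes of $I$ to subcomplexes of~$O$. The model $A^*$ \emph{solves} it if for some $r$ there is a chromatic map $\delta:I\odot A^r\to O$ with $\delta(x)\in\Delta(\car(x))$ for every simplex~$x$.
\end{definition}

A full affine task gives the wait-free model. An affine task $B$ is itself a task, with $I=\bs$, $O=B$ and $\Delta(t)=\{x\in B\mid\car(x)\subseteq t\}$.

\begin{lemma}[\cite{KR20}]\label{lem:compare}
$A^*\succeq B^*$ if and only if $A^*$ solves $B$, that is, if and only if for some $r$ there is a chromatic map $A^r\to B$ that does not increase carriers.
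\end{lemma}
\begin{proof}
The model $B^*$ solves $B$, which gives one direction. Conversely, such a map induces chromatic maps $I\odot A^{rj}\to I\odot B^j$ that do not increase carriers, for all $I$ and~$j$.
\end{proof}

Inputs can be removed by the usual currying construction.

\begin{lemma}\label{lem:inputless}
From any task one can compute a task with input complex $\bs$ that is solvable in the same affine models.
\end{lemma}
\begin{proof}
A new vertex of colour $p$ is a function $f$ from the facets of $I$ to the vertices of $O$ of colour~$p$. A set $x$ of new vertices, with distinct colours in $t$, belongs to $\Delta'(t)$ when two conditions hold: $f(\sigma)$ depends only on $\sigma|_t$ for each $f\in x$, and $\{f(\sigma)\mid f\in x\}\in\Delta(\sigma|_t)$ for each facet~$\sigma$. The map $\Delta'$ is monotone, and we take $O'=\Delta'(\Pi)$. The equation $\delta'(v)(\sigma)=\delta(\sigma|_{\car(v)},v)$ matches the solutions of the two tasks.
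\end{proof}

We will use the convergence theorem of Borowsky and Gafni, proved in full by Saraph, Herlihy and Gafni. We need only the following special case.

\begin{theorem}[\cite{BG97,SHG18}; see Theorem 1 in the full version of \cite{KR20}]\label{thm:convergence}
Let $n=3$, let $D$ and $Y$ be pure complexes, and let $\Gamma$ be a monotone map from simplexes of $D$ to non-empty subcomplexes of~$Y$. Assume that all facets of $\Gamma(x)$ have colour set $\chi(x)$, and that the vertices of $\Gamma(x)$ have connected links when $x$ is a triangle. If some continuous map $|D|\to|Y|$ sends each simplex $x$ into $|\Gamma(x)|$, then for some $N$ there is a chromatic map $\psi:\Chr^ND\to Y$ with $\psi(x)\in\Gamma(\car(x))$ for all~$x$.
\end{theorem}

\section{Pseudo-models and their shapes}
\label{sec:pseudo}

In this section and the next, $\Pi=\{a,b,c\}$. We fix a task $(\bs,O,\Delta)$ and an affine task $A\subseteq\Chr^m\bs$ that is \emph{not full}. A \emph{side} is a set of two agents.

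\subsection{Labelled pseudo-models}

\begin{definition}
A \emph{pseudo-model} is a finite set $M$ of \emph{worlds}, with an equivalence relation $\sim_t$ for each non-empty $t\subseteq\Pi$. We require that ${\sim_{t'}}\subseteq{\sim_t}$ when $t\subseteq t'$, and that $\sim_\Pi$ is equality. The classes $[w]_t$ are called \emph{cells}. They are \emph{$p$-vertices} if $t=\{p\}$, and \emph{$t$-edges} if $t$ is a side. The \emph{endpoints} of the edge $[w]_t$ are the vertices $[w]_{\{p\}}$ with $p\in t$.
\end{definition}

Geometrically, a pseudo-model is a set of triangles glued along vertices and edges. Every pure complex is one, with its facets as worlds. In a general pseudo-model, two distinct edges may have the same endpoints.

The update extends to pseudo-models. The simplexes of $M\odot A$ are the pairs $([w]_{\car(z)},z)$ with $w\in M$ and $z\in A$. Since carriers are nested, such a pair is determined by its vertices, so $M\odot A$ is a simplicial complex. Its facets are the pairs $(w,T)$, where $T$ is a facet of $A$, and
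\begin{equation}\label{eq:update}
(w,T)\sim_t(w',T')\quad\text{iff}\quad T|_t=T'|_t\ \text{ and }\ w\sim_{\car(T|_t)}w'.
\end{equation}
The same applies to any other affine task in place of~$A$.

\begin{definition}
A \emph{label} of colour $p$ is a pair $(\kappa,\nu)$, where $p\in\kappa\subseteq\Pi$ and $\nu$ is a vertex of $O$ of colour~$p$, called the \emph{value}. We write $\Lambda$ for the finite set of labels. A \emph{labelling} of $M$ gives each $p$-vertex $[w]_{\{p\}}$ a label $(\kappa_w(p),\nu_w(p))$ of colour~$p$. We put $\kappa_w(t)=\bigcup_{p\in t}\kappa_w(p)$. An edge $[w]_t$ is a \emph{border edge} if $\kappa_w(t)=t$.

A labelling of $M\odot A$ \emph{extends} that of $M$ if each vertex $([w]_{\car(v)},v)$ has first component $\kappa_w(\car(v))$, and has value $\nu_w(p)$ whenever $v$ is the corner~$p$.
\end{definition}

Intuitively, $\kappa_w(p)$ is the set of agents that $p$ has heard of so far, and $\nu_w(p)$ is what $p$ will output if it runs alone from now on. On a border edge, the third agent may be dead as far as the other two know.

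\begin{definition}
A labelled pseudo-model $M$ is \emph{$r$-solvable} if there are chromatic maps $\delta_w:A^r\to O$, for $w\in M$, such that for all simplexes $x$ and vertices $v$ of $A^r$:
\begin{description}
\item[(S1)] $\delta_w(x)\in\Delta(\kappa_w(\car(x)))$;
\item[(S2)] $\delta_w(v)=\delta_{w'}(v)$ if $w\sim_{\car(v)}w'$;
\item[(S3)] $\delta_w(v)=\nu_w(p)$ if $v$ is the corner~$p$.
\end{description}
It is \emph{solvable} if it is $r$-solvable for some~$r$.
\end{definition}

Thus $A^*$ solves the task exactly when the one-world model $\bs$, with $\kappa(p)=\{p\}$, is solvable for some choice of the three values.

\subsection{Pieces and shapes}

\begin{definition}
A \emph{piece} of $M$ is a class of the equivalence relation generated by $\sim_{\{a,b\}}$, $\sim_{\{a,c\}}$ and $\sim_{\{b,c\}}$. It is made into a pseudo-model by keeping these three relations, and letting $\sim_{\{p\}}$ be generated by the two of them that involve~$p$. It inherits the labels of~$M$.
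\end{definition}

For a complex, we get the pieces by splitting each vertex into one copy for each component of its link, and then taking connected components. By a \emph{piece}, without further mention, we mean a piece of some labelled pseudo-model.

\begin{lemma}\label{lem:basic}
Let $M$ be a labelled pseudo-model.
\begin{enumerate}
\item If $M$ is $r$-solvable, then it is $(r+1)$-solvable.
\item $M$ is $r$-solvable if and only if all its pieces are.
\item $M$ is $(r+1)$-solvable if and only if $M\odot A$ is $r$-solvable for some labelling that extends that of~$M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, compose with the rewinding map $A^{r+1}\to A^r$. For the second, note that (S2) follows from (S3) when $v$ is a corner. Its other instances involve only the relations $\sim_t$ with $|t|\geq2$, which are the same in $M$ and in its pieces.

For the third, write $A^{r+1}=A\odot A^r$ and put $\delta_{(w,T)}(x)=\delta_w(T|_{\car(x)},x)$. By~\eqref{eq:update}, this matches the families that satisfy (S1) and (S2) for $M$ with those that satisfy them for $M\odot A$. Given a solution for $M$, we give the $p$-vertex of $(w,T)$ the value that $\delta_{(w,T)}$ takes on the corner~$p$. This is well defined by (S2). If $A^r$ lacks that corner, then so does $A$, and we take any value. The labelling extends that of $M$, and (S3) holds for it. Conversely, (S3) for an extending labelling gives (S3) for $M$, since the corner $p$ of $A^{r+1}$ is the pair formed by the corners $p$ of $A$ and~$A^r$.
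\end{proof}

We now discard the interior structure of a pseudo-model. Recall that a \emph{partial equivalence relation} is a symmetric and transitive relation.

\begin{definition}
A \emph{shape} is a finite set with a label on each element, and a partial equivalence relation $\approx_t$ for each side~$t$. A \emph{morphism} of shapes is a map that preserves the labels and the three relations.

The shape $\sh(M)$ consists of the labelled vertices of $M$, where $u\approx_tu'$ when $u$ and $u'$ are joined by a non-empty walk of border $t$-edges. We write $M\preceq M'$ if there is a morphism $\sh(M)\to\sh(M')$.
\end{definition}

In the terminology of~\cite{GKLR}, a shape is a partial epistemic model whose three agents are the sides. Accordingly, we say that $t$ is \emph{alive} at $u$ when $u\approx_tu$. In $\sh(M)$, this means that $u$ lies on a border $t$-edge.

\subsection{Transferring solvability along shapes}

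The following proposition is the only place where we need $A$ not to be full.

\begin{proposition}\label{prop:transfer}
If $W$ is a solvable piece and $M\preceq W$, then $M$ is solvable.
\end{proposition}
\begin{proof}
Let $\varphi:\sh(M)\to\sh(W)$ be a morphism. We show that the agents can move from $M$ to $W$, and then run the solution of~$W$.

\emph{The target.} Let $Y=W\odot\Chr\bs$. It is a simplicial complex that subdivides $W$, and we view the vertices of $W$ as vertices of~$Y$. Since $W$ is a piece, $Y$ is strongly connected. Its vertex links are connected too. For a vertex inside a world, the link is a cycle. For a vertex inside an edge, it is a union of paths with the same ends. For a $p$-vertex of $W$, it has one path for each world, and these paths are connected to each other because $\sim_{\{p\}}$ is generated by the relations of the two sides containing~$p$.

For a side $t$, let $Y^t$ be the graph formed by the edges of $Y$ with colours $t$, and let $Y_t\subseteq Y^t$ be the union of the subdivided border $t$-edges. The graph $Y^t$ is connected, because the $t$-edges of two adjacent triangles meet. Moreover:
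\begin{quote}
$(*)$\quad Every path in $|Y|$ between two vertices of $Y^t$ is homotopic, relative to its ends, to a path in~$Y^t$.
\end{quote}
Indeed, take an edge path, and replace each passage through a vertex of the third colour by a path in the link of that vertex.

Let $D=M\odot\Chr^m\bs$. For a simplex $x$ of $D$ whose carrier is the cell $e$ of $M$, define $\Gamma(x)$ as follows. If $e$ is a vertex, $\Gamma(x)$ is the vertex $\varphi(e)$. If $e$ is a border $t$-edge, it consists of the simplexes of $Y_t$ with colours in $\chi(x)$. Otherwise, it consists of the simplexes of $Y$ with colours in $\chi(x)$. Since $\varphi$ sends the endpoints of a border $t$-edge into $Y_t$, the map $\Gamma$ satisfies the hypotheses of \cref{thm:convergence}.

\emph{A continuous map.} Choose a facet $H$ of $\Chr^m\bs$ that is not in $A$, and a spanning tree of the dual graph of $\Chr^m\bs$, rooted at~$H$. The \emph{exit} of a facet $T\neq H$ is the edge that it shares with its parent. Exits have carrier $\Pi$, so the copies of an exit in different worlds are distinct.

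First, send each vertex $x$ of $D$ to a vertex of $\Gamma(x)$. If $x$ lies inside a border $t$-edge with endpoints $u$ and $u'$, we choose its image in the component of $Y_t$ that contains $\varphi(u)$ and $\varphi(u')$. There is such a component because $\varphi(u)\approx_t\varphi(u')$. Next, send each edge $x$ that is not an exit to a path in $\Gamma(x)$ between the images of its ends. Finally, in each world, treat the facets $T\neq H$ from the leaves to the root. When we reach $T$, the map is already defined on the two edges other than its exit. By $(*)$, we can send the exit $x$ to a path in $\Gamma(x)$ that makes the boundary of $T$ null-homotopic. We then extend the map over~$T$.

The map is now defined on $|M\odot A|$, and sends each simplex $x$ into $|\Gamma(x)|$. By \cref{thm:convergence} and rewinding, we obtain $j\geq1$ and a chromatic map $\psi:M\odot A^j\to Y$ with two properties. A vertex whose carrier is a vertex $e$ of $M$ is sent to $\varphi(e)$. A vertex whose carrier is a border $t$-edge is sent into~$Y_t$.

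\emph{The protocol.} For a facet $(w,T)$ of $M\odot A^j$, let $\pi(w,T)$ be the world of $W$ that contains the triangle $\psi(w,T)$. If two facets share their $t$-face, so do their images. Hence $\pi$ preserves every relation~$\sim_t$. We claim that
\begin{equation}\label{eq:kappa}
\kappa_{\pi(w,T)}(p)\subseteq\kappa_w(\car(T|_{\{p\}}))\qquad\text{for all }p\in\Pi.
\end{equation}
Assume that the right-hand side is not~$\Pi$. Then the carrier in $M$ of the $p$-vertex of $(w,T)$ is a vertex $e$ or a border $t$-edge. In the first case, the $p$-vertex of $\pi(w,T)$ is $\varphi(e)$, which has the same label as~$e$. In the second, the right-hand side is $t$, and the $p$-vertex of $\pi(w,T)$ is an endpoint of a border $t$-edge. This proves the claim.

Let $(\delta^W_{w'})_{w'\in W}$ witness that $W$ is $r$-solvable. On $A^{j+r}=A^j\odot A^r$, put
\[\delta_w(T|_{\car(x)},x)=\delta^W_{\pi(w,T)}(x).\]
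Since $\pi$ preserves the relations, these maps are well defined and satisfy (S2). Condition (S1) follows from~\eqref{eq:kappa}, and (S3) follows from the first case above.
\end{proof}

\begin{example}
Let $A$ be $\Chr\bs$ without its central triangle. If $K$ is a piece, then $K\odot A$ is a piece. We have $K\preceq K\odot A$ for every extending labelling, since each vertex survives as a corner and each border edge becomes a path of border edges. By \cref{lem:basic} and \cref{prop:transfer}, $K$ is solvable exactly when $K\preceq W$ for some $0$-solvable piece~$W$.

For a general $A$, the update may break a piece into several, which can then use different parts of~$O$. The next section accounts for this.
\end{example}

\section{Decidability for three agents}
\label{sec:dec}

We build larger and larger finite sets of solvable pieces. We then show that, after a point that can be detected, the new pieces are of no further use.

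\subsection{Eliminating one iteration}

Let $\cW$ be a finite set of pieces. A labelled pseudo-model is \emph{covered} by $\cW$ if each of its pieces $K$ satisfies $K\preceq W$ for some $W\in\cW$. Although pieces can be large, this property has a local certificate.

\begin{definition}
A \emph{$\cW$-decoration} of $M$ assigns to each edge $e$ a piece $W_e\in\cW$, and a label-preserving map $\varphi_e$ from the endpoints of $e$ to the vertices of $W_e$, such that:
\begin{itemize}
\item the three edges of a world have the same piece, and their maps agree on common endpoints;
\item if $e$ is a border $t$-edge, then the images of its endpoints are related by~$\approx_t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:decoration}
$M$ is covered by $\cW$ if and only if it has a $\cW$-decoration.
\end{lemma}
\begin{proof}
Morphisms defined on the pieces restrict to a decoration. Conversely, consider a decoration and a piece $K$ of~$M$. By the first condition, $W_e$ is constant on $K$. By the same condition and the definition of $\sim_{\{p\}}$ in a piece, the maps $\varphi_e$ combine into one map on the vertices of~$K$. It is a morphism by the second condition and the transitivity of~$\approx_t$.
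\end{proof}

\begin{definition}
A \emph{tile} consists of a labelling of $\bs$, an extending labelling of $A=\bs\odot A$, and a $\cW$-decoration of~$A$. The pseudo-model $\Tile(\cW)$ has the tiles as worlds. Two tiles are related by $\sim_t$ when they agree on:
\begin{itemize}
\item the labels of the vertices of $\bs$ in $t$;
\item the labels of the vertices of $A$ whose carrier is contained in $t$;
\item the decorations of the edges of $A$ whose carrier is contained in~$t$.
\end{itemize}
The $p$-vertex of a tile gets the label that the tile gives to the vertex $p$ of~$\bs$.
\end{definition}

This pseudo-model is finite, and can be computed from~$\cW$.

\begin{lemma}\label{lem:tile}
Assume that all members of $\cW$ are solvable.
\begin{enumerate}
\item All pieces of $\Tile(\cW)$ are solvable.
\item Let $K$ be a piece such that $K\odot A$, with some extending labelling, is covered by~$\cW$. Then $K\preceq W'$ for some piece $W'$ of $\Tile(\cW)$.
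\end{enumerate}
\end{lemma}
\begin{proof}
In $\Tile(\cW)\odot A$, label and decorate each copy of $A$ as its tile prescribes. By the definition of $\sim_t$, the prescriptions agree on shared vertices and edges. We obtain an extending labelling and a $\cW$-decoration. By \cref{lem:decoration} and \cref{prop:transfer}, all pieces of $\Tile(\cW)\odot A$ are solvable. The first claim then follows from \cref{lem:basic}.

For the second claim, choose a decoration of $K\odot A$. Its restriction to the copy of $A$ in a world $w$ defines a tile $\tau(w)$. The map $\tau$ preserves the labels and the relations of the three sides. It therefore sends $K$ into a single piece $W'$, vertices to vertices, and border edges to border edges.
\end{proof}

To start the construction, let $Z$ be the pseudo-model whose worlds are the $0$-solvable labellings of $\bs$, where $\sim_t$ is agreement on~$t$. It is $0$-solvable. Every $0$-solvable piece maps into a piece of $Z$, by sending each world to its three labels, and this map induces a morphism of shapes. We define
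\[\cW_0=\{\text{pieces of }Z\},\qquad \cW_{i+1}=\cW_i\cup\{\text{pieces of }\Tile(\cW_i)\}.\]
By \cref{lem:tile}, all members of every $\cW_i$ are solvable.

\subsection{Making the sequence stabilise}

The sets $\cW_i$ need not stabilise. However, we only test them against pieces that arise from the model. Call a piece \emph{genuine} if it is a piece of $A^j$ for some $j\geq0$, and the first component of each label is the carrier of the vertex. Its values are arbitrary. Put
\[N_0=3+|\Lambda|\,\bigl(7+3\cdot2^{|\Lambda|}\bigr).\]

\begin{lemma}\label{lem:small}
For every genuine piece $K$, there is a shape $S$ with at most $N_0$ elements and morphisms $\sh(K)\to S\to\sh(K)$.
\end{lemma}
\begin{proof}
Call a vertex of $K$ \emph{double} if two sides $t$ and $t'$ are alive at it. Its carrier is then $t\cap t'=\{p\}$, so it is a copy of the corner~$p$. In $\Chr^{mj}\bs$, only one border $t$-edge contains this corner, and that edge lies in only one facet. Hence $K$ has at most one double vertex of each colour.

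By a \emph{class} we mean a class of one of the relations~$\approx_t$. At most six classes contain a double vertex, and every other vertex lies in at most one class. The \emph{kind} of a class without double vertices is the pair formed by its side and the set of labels that occur in it. Let $S$ be the restriction of $\sh(K)$ to the following vertices:
\begin{itemize}
\item the double vertices;
\item in each class with a double vertex, one non-double vertex for each label carried by such a vertex;
\item in one class of each kind, one vertex for each label that occurs;
\item among the vertices that lie in no class, one for each label that occurs.
\end{itemize}
There are at most $N_0$ of them. Fix the double vertices. Send every other vertex to the kept vertex with the same label in its own class, in the chosen class of the same kind, or among the vertices in no class, as appropriate. This is a morphism $\sh(K)\to S$, and the inclusion is a morphism in the other direction.
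\end{proof}

Let $\Prof(\cW)$ be the set of shapes with at most $N_0$ elements, up to isomorphism, that have a morphism to the shape of some member of~$\cW$. The sets $\Prof(\cW_i)$ are computable, and they increase inside a fixed finite set. So we can compute an index $i$ such that $\Prof(\cW_{i+1})=\Prof(\cW_i)$.

\begin{proposition}\label{prop:stable}
For this index $i$, a genuine piece $K$ is solvable if and only if $K\preceq W$ for some $W\in\cW_i$.
\end{proposition}
\begin{proof}
The condition is sufficient by \cref{prop:transfer}. We prove by induction on $r$ that every $r$-solvable genuine piece satisfies it. For $r=0$, this holds because $\cW_0\subseteq\cW_i$.

Let $K$ be an $(r+1)$-solvable genuine piece, say a piece of~$A^j$. By \cref{lem:basic}, $K\odot A$ has an extending labelling for which all its pieces are $r$-solvable. By~\eqref{eq:update}, the relations of the three sides in $A^j\odot A$ depend only on the relations $\sim_t$ of $A^j$ with $|t|\geq2$. So the pieces of $K\odot A$ are pieces of $A^{j+1}$, and they are genuine. By the induction hypothesis, $K\odot A$ is covered by~$\cW_i$. By \cref{lem:tile}, $K\preceq W'$ for some $W'\in\cW_{i+1}$.

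Take $S$ as in \cref{lem:small}. The composite $S\to\sh(K)\to\sh(W')$ shows that $S$ belongs to $\Prof(\cW_{i+1})$, hence to $\Prof(\cW_i)$. So there are morphisms $\sh(K)\to S\to\sh(W)$ for some $W\in\cW_i$.
\end{proof}

\subsection{Proofs of decidability}

\begin{theorem}\label{thm:tasks}
There is an algorithm that, given a three-agent affine task $A$ that is not full and a three-agent task, decides whether $A^*$ solves the task.
\end{theorem}
\begin{proof}
By \cref{lem:inputless}, we may assume that the input complex is~$\bs$. Compute $\cW_0,\cW_1,\dots$ until $\Prof(\cW_{i+1})=\Prof(\cW_i)$. The labellings of $\bs$ with $\kappa(p)=\{p\}$ are finitely many genuine pieces, and the task is solvable exactly when one of them is. By \cref{prop:stable}, this can be checked by searching for a morphism between finite shapes.
\end{proof}

\begin{corollary}\label{cor:three}
For three agents, it is decidable whether $A^*\succeq B^*$.
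\end{corollary}
\begin{proof}
If $A$ is not full, apply \cref{lem:compare} and \cref{thm:tasks}. If $A$ is full, then $A^*\succeq B^*$ exactly when $B$ is full. Indeed, rewinding solves every full task. Conversely, a map $A^r\to B$ that does not increase carriers induces a continuous map $|\bs|\to|B|\subseteq|\bs|$ that sends each face of $\bs$ into itself. Such a map is onto $|\bs|$, by Sperner's lemma.
\end{proof}

\section{Undecidability for four agents}
\label{sec:undec}

Let now $\Pi=\{a,b,c,d\}$. Two facets may share a triangle, or they may share only an edge. These correspond to the distributed knowledge of three agents and of two agents, and we give them different roles. Shared triangles hold a \emph{block} of facets together, so that it behaves like one node of a graph. Shared edges serve as the arcs of that graph. In three dimensions, there is enough room for any graph.

\subsection{Realising diagrams}

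The four pairs $ab$, $cd$, $ac$ and $bd$ are called \emph{directions}. A \emph{diagram} is a finite non-empty set of \emph{nodes}, together with, for each direction $\gamma$, a set of \emph{$\gamma$-marked} nodes and a symmetric irreflexive relation called \emph{$\gamma$-contact}.

\begin{definition}
A \emph{realisation} of a diagram is an affine task $L$, written as a union of pure subcomplexes $L_g$ indexed by the nodes and called \emph{blocks}, such that:
\begin{description}
\item[(R1)] Each block is strongly connected, and contains a triangle with carrier $t$ for every set $t$ of three agents.
\item[(R2)] $L$ contains no corner. In each facet, all non-interior vertices have the same carrier.
\item[(R3)] If $g$ is $\gamma$-marked, then $L_g$ contains an edge with carrier~$\gamma$. If the carrier of a vertex of $L_g$ is a pair $\gamma$, then $\gamma$ is a direction and $g$ is $\gamma$-marked.
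\item[(R4)] Each vertex lies in at most two blocks. For $g\neq g'$, each simplex of $L_g\cap L_{g'}$ has only interior vertices, and its colours lie in some $\gamma$ such that $g$ and $g'$ are in $\gamma$-contact. If $g$ and $g'$ are in $\gamma$-contact, then $L_g\cap L_{g'}$ contains an edge with colours~$\gamma$.
\end{description}
\end{definition}

\begin{lemma}\label{lem:realise}
Every diagram has a realisation, and one can be computed.
\end{lemma}
\begin{proof}
Since the conditions can be checked, it suffices to prove existence. We first give each node some \emph{sockets}, which are facets of iterated subdivisions of~$\bs$. They are chosen near distinct points of $|\bs|$. We take them so small that sockets chosen near different points are disjoint, and meet only those faces of $\bs$ that contain their point.
\begin{itemize}
\item For each $\gamma$-contact between $g$ and $g'$, take a small facet $C$ in the interior of~$|\bs|$. The facets of $\Chr C$ given by the ordered partitions $(\Pi)$ and $(\Pi\setminus\gamma,\gamma)$ meet exactly in an edge with colours~$\gamma$. Give one to $g$ and the other to~$g'$.
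\item For each node $g$ and each set $t$ of three agents, give $g$ a small facet with a triangle in the open face~$t$. Its fourth vertex is interior.
\item For each $\gamma$-marked node $g$, take a small facet $C$ with an edge in the open face~$\gamma$. Give $g$ the facet of $\Chr C$ defined by $(\gamma,\Pi\setminus\gamma)$. It has an edge in that open face, and its other two vertices are interior.
\end{itemize}
Place $|\bs|$ in the $3$-sphere, and consider the union of the sockets with the closed exterior of~$|\bs|$. Its components are contractible. By Alexander duality, its complement $\Omega$ is connected.

For each node $g$, choose a point of $\Omega$, and join it by polygonal arcs through $\Omega$ to the relative interior of a triangle of each socket of~$g$. Let $P_g$ be the union of these arcs. By general position, we may assume that the sets $P_g$ are disjoint. Each $P_g$ is then at positive distance from the boundary of $|\bs|$, from the other sets $P_{g'}$, and from the sockets of the other nodes.

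Take $m$ so large that every socket is a union of facets of $\Chr^m\bs$, and that the mesh is less than a third of all these distances. Let $L_g$ be generated by the facets of $\Chr^m\bs$ that meet $P_g$ or lie in a socket of~$g$. The facets containing a given interior point form a strongly connected complex, and so does a subdivided socket. Since $P_g$ is connected, $L_g$ is strongly connected. The facets that meet $P_g$ touch neither the boundary nor another block. The remaining conditions therefore follow from the choice of the sockets.
\end{proof}

The \emph{product} $G\times G'$ of two diagrams has as nodes the pairs $(g,k)$. Such a pair is $\gamma$-marked when both $g$ and $k$ are. The $\gamma$-contacts are of two types: between $(g,k)$ and $(g,k')$ when $k$ and $k'$ are in $\gamma$-contact; and between $(g,k)$ and $(g',k)$ when $g$ and $g'$ are in $\gamma$-contact and $k$ is $\gamma$-marked.

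\begin{lemma}\label{lem:product}
If $L$ realises $G$ and $L'$ realises $G'$, then $L\odot L'$ realises $G\times G'$, with blocks $L_g\odot L'_k$.
\end{lemma}
\begin{proof}
A simplex $(y,z)$ lies in the block of $(g,k)$ exactly when $y\in L_g$ and $z\in L'_k$. Its carrier is $\car(y)$. Also, $\chi(y)=\car(z)$ has at least two elements, because $L'$ has no corner.

(R1) If two facets of $L_g$ share a triangle $y$, then their copies of $L'_k$ share the triangle $(y,z)$, where $z\in L'_k$ is a triangle with carrier $\chi(y)$. So the block is strongly connected. Taking for $y$ a triangle with carrier $t$ gives a triangle of the block with carrier~$t$.

(R2) A vertex $(y,z)$ is not a corner, since $y$ has at least two colours. If it is not interior, then neither is any vertex of~$y$. Its carrier is then the common carrier of the non-interior vertices of any facet of $L$ that contains~$y$.

(R3) If both $g$ and $k$ are $\gamma$-marked, take for $y$ and $z$ edges with carrier~$\gamma$. Conversely, if a vertex $(y,z)$ of the block has a pair $\gamma$ as its carrier, then $\car(y)=\chi(y)=\car(z)=\gamma$. So $g$ and $k$ are both $\gamma$-marked.

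(R4) Consider a vertex $(y,z)$. If $z$ is interior, then $y$ is a facet and lies in only one block of~$L$. Otherwise, $z$ lies in only one block of~$L'$. In both cases, $(y,z)$ lies in at most two blocks.

Now let a simplex $(y,z)$ lie in the blocks of distinct nodes $(g,k)$ and $(g',k')$. If $k\neq k'$, then all vertices of $z$ are interior. So $y$ is a facet, $g=g'$, and all vertices of $(y,z)$ are interior. The colours of $z$ lie in a direction of contact of $k$ and~$k'$, as required. If $k=k'$, then $y\in L_g\cap L_{g'}$. So the vertices of $y$, and hence those of $(y,z)$, are interior, and $\chi(y)$ is a direction $\gamma$ of contact of $g$ and~$g'$. Since $\car(z)=\gamma$, the node $k$ is $\gamma$-marked and $\chi(z)\subseteq\gamma$.

Finally, we exhibit a shared edge $(y,z)$ for each $\gamma$-contact. For the first type, take a facet $y$ of $L_g$ and an edge $z\in L'_k\cap L'_{k'}$ with colours~$\gamma$. For the second, take an edge $y\in L_g\cap L_{g'}$ with colours $\gamma$ and an edge $z\in L'_k$ with carrier~$\gamma$.
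\end{proof}

\subsection{An affine model that produces grids}

For $r\geq1$, the \emph{grid diagram} $G_r$ has nodes $\{0,\dots,3^r-1\}^2$. The first column is $ab$-marked, the last column $cd$-marked, the first row $ac$-marked, and the last row $bd$-marked. Horizontal neighbours in columns $i$ and $i+1$ are in $cd$-contact if $i$ is even, and in $ab$-contact if $i$ is odd. Vertical neighbours in rows $j$ and $j+1$ are in $bd$-contact if $j$ is even, and in $ac$-contact if $j$ is odd. The diagram $G_1$ is drawn below, with contacts as solid lines and marks as dashed lines.

\begin{center}
\begin{tikzpicture}[scale=1.05,font=\scriptsize]
\foreach \i in {0,1,2} \foreach \j in {0,1,2}
  \node[draw,thick,circle,inner sep=2.5pt] (n\i\j) at (\i,\j) {};
\foreach \j in {0,1,2} {
  \draw (n0\j) -- node[above] {$cd$} (n1\j);
  \draw (n1\j) -- node[above] {$ab$} (n2\j);
  \draw[dashed] (n0\j) -- ++(-0.7,0) node[left] {$ab$};
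  \draw[dashed] (n2\j) -- ++(0.7,0) node[right] {$cd$};}
\foreach \i in {0,1,2} {
  \draw (n\i0) -- node[left,pos=0.65] {$bd$} (n\i1);
  \draw (n\i1) -- node[left,pos=0.65] {$ac$} (n\i2);
  \draw[dashed] (n\i0) -- ++(0,-0.5) node[below] {$ac$};
  \draw[dashed] (n\i2) -- ++(0,0.5) node[above] {$bd$};}
\end{tikzpicture}
\end{center}

We have $G_1\times G_r\cong G_{r+1}$. To see this, lay out nine copies of $G_r$ in a $3\times3$ array. Reflect those of the middle column from left to right, and those of the middle row from top to bottom. Since $3^r$ is odd, the reflections preserve the parity rule. Across each seam, a marked node faces its own copy, with the required direction of contact.

From now on, $A$ is a fixed realisation of~$G_1$. By \cref{lem:product}, $A^r$ realises~$G_r$.

Consider a graph $Q$ with a set of vertices $V_\gamma$ for each direction. Its diagram has the vertices of $Q$ as nodes. The $\gamma$-marked nodes are those of $V_\gamma$, and adjacent vertices are in contact in all four directions. A \emph{filling} of $Q$ is a map $h$ from the nodes of some $G_r$ to the vertices of $Q$, which sends neighbours to equal or adjacent vertices, and $\gamma$-marked nodes into~$V_\gamma$.

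\begin{proposition}\label{prop:filling}
Let $B$ realise the diagram of $Q$. Then $A^*\succeq B^*$ if and only if $Q$ has a filling.
\end{proposition}
\begin{proof}
Write $K_g$ for the blocks of~$A^r$. Let $\delta:A^r\to B$ be a chromatic map that does not increase carriers. By rewinding, we may assume $r\geq1$. Each $K_g$ is strongly connected, and distinct blocks of $B$ share no triangle. So $\delta$ sends $K_g$ into a single block $B_{h(g)}$. If $g$ and $g'$ are neighbours, then $K_g$ meets $K_{g'}$, so $h(g)$ and $h(g')$ are equal or adjacent by (R4). If $g$ is $\gamma$-marked, then $K_g$ has a vertex with carrier~$\gamma$. Its image also has carrier $\gamma$, by (R2), so $h(g)\in V_\gamma$ by (R3). Thus $h$ is a filling.

Conversely, let $h$ be a filling defined on~$G_r$. The \emph{ports} of $K_g$ are the following subcomplexes, when they are non-empty. To each of them we attach a facet of $B_{h(g)}$.
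\begin{itemize}
\item For each $t\subsetneq\Pi$, the simplexes of $K_g$ with carrier $t$ form a subcomplex, by (R2). We attach to it a facet whose face with colours $t$ has carrier~$t$. One exists by (R1) if $|t|=3$, and by (R3) and the definition of a filling if $|t|=2$.
\item For each neighbour $g'$, there is the port $K_g\cap K_{g'}$. Its colours lie in the unique direction $\gamma$ of contact of $g$ and~$g'$. Choose an edge of $B_{h(g)}\cap B_{h(g')}$ with colours $\gamma$, the same one for $g$ and for $g'$, and attach a facet that contains it.
\end{itemize}
The ports of $K_g$ are pairwise disjoint, by (R2) and (R4).

Let $\mathcal T_g$ be a spanning tree of the dual graph of $B_{h(g)}$, with edges of length one. Since a tree is contractible, there is a continuous map $f_g:|K_g|\to|\mathcal T_g|$ that sends each port to its attached facet. Choose $N$ so that, for all $g$, every simplex of $\Chr^NK_g$ has an image of diameter less than~$1/2$. For a vertex $v$ of $\Chr^NK_g$, pick a node of $\mathcal T_g$ nearest to $f_g(v)$. This node is a facet of $B$, and we let $\delta_g(v)$ be its vertex of colour~$\chi(v)$.

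The vertices of a simplex pick one facet, or two facets that differ in a single vertex. In both cases their images form a simplex, so $\delta_g$ is a chromatic map. On the subdivision of $K_g\cap K_{g'}$, the maps $\delta_g$ and $\delta_{g'}$ both take their values in the chosen edge, so they agree. Together, they define a chromatic map $\Chr^NA^r\to B$. A simplex with carrier $t\subsetneq\Pi$ lies in a subdivided port of the first type, so its image has carrier contained in~$t$. Rewinding gives a map $A^{r+N}\to B$ as in \cref{lem:compare}.
\end{proof}

\subsection{Proof of undecidability}

Let $X$ be a simplicial complex, not necessarily chromatic, and let $\lambda$ be a simple closed edge path in $X$ with at least four edges. It is undecidable whether $\lambda$ is contractible in~$|X|$. This is the Novikov--Boone theorem on the word problem~\cite{Novikov,Boone}: attach a cylinder to the presentation complex along the given word, triangulate, and let $\lambda$ be the free end of the cylinder.

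Cut $\lambda$ into four consecutive arcs, named $ab$, $bd$, $cd$ and $ac$ in this order. Let $Q$ be the $1$-skeleton of the barycentric subdivision $X'$ of $X$, and let $V_\gamma$ be the set of its vertices on the arc~$\gamma$.

\begin{lemma}\label{lem:loop}
$Q$ has a filling if and only if $\lambda$ is contractible.
\end{lemma}
\begin{proof}
Every closed walk of length at most four in $Q$ is contractible in~$|X|$. Indeed, the $3$-cycles of $Q$ bound triangles of~$X'$. A $4$-cycle without a chord has the form $\sigma\subset\tau\supset\sigma'\subset\tau'\supset\sigma$, and lies in the star of the vertex $\tau\cap\tau'$. The other walks reduce to these cases. So a filling extends to a continuous map from a square to~$|X|$. The subgraph induced on $V_\gamma$ is the subdivided arc $\gamma$, and consecutive arcs share exactly one vertex. Hence each side of the square runs inside its arc from one end to the other, and the boundary of the square is homotopic to~$\lambda$.

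Conversely, if $\lambda$ is contractible, there is a continuous map $f:[0,1]^2\to|X'|$ that sends the four sides to the four arcs. Place the nodes of $G_r$ evenly in the square. Let $h(g)$ be a vertex of $X'$ whose barycentric coordinate at $f(g)$ is largest, and so at least $1/(\dim X+1)$. Marked nodes are sent into the right sets. If $r$ is large and $g'$ is a neighbour of $g$, then $h(g')$ has a positive coordinate at $f(g)$, by uniform continuity. So $h(g)$ and $h(g')$ are equal or adjacent.
\end{proof}

\begin{theorem}\label{thm:undec}
For each $n\geq4$, there is an affine task $A$ on $n$ agents such that it is undecidable, given an affine task $B$, whether $A^*\succeq B^*$. It is also undecidable whether two given affine models on $n$ agents solve the same tasks.
\end{theorem}
\begin{proof}
For $n=4$, the first claim follows from \cref{lem:realise}, \cref{prop:filling} and \cref{lem:loop}.

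For the second claim, realise the disjoint union of $G_1$ and the diagram of~$Q$. This gives an affine task $C=A'\cup B$, where $A'$ realises $G_1$, $B$ realises the diagram of $Q$, and the two share no vertex. Since $B\subseteq C$, we have $B^*\succeq C^*$. If $C^*$ solves $B$, then so does $(A')^*$, by restriction. Conversely, suppose that $\delta:(A')^r\to B$ solves $B$, and run $r$ iterations of~$C$. In each iteration, all agents see whether it fell in $A'$ or in~$B$. If all iterations fell in $A'$, they apply~$\delta$. Otherwise, they output their vertices from the first iteration that fell in~$B$. So $C^*$ and $B^*$ solve the same tasks exactly when $(A')^*\succeq B^*$, that is, when $\lambda$ is contractible.

Now let $n>4$. A facet $T$ of a four-agent affine task $L$ is a sequence of ordered partitions. Let $T^+$ be obtained by adding the $n-4$ new agents as a last block to each of them, and let $L^+$ be generated by these facets. We have $(L^+)^r=(L^r)^+$. The part of $L^+$ coloured by the old agents is a copy of $L$ with the same carriers, and the vertices of the new agents are interior.

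We claim that $(L^+)^*$ solves $B^+$ exactly when $L^*$ solves $B$, for all four-agent affine tasks $L$ and~$B$. One direction is by restriction to the old agents. For the other, let $\delta:L^r\to B$ be a solution, and run $r+1$ iterations. The old agents apply $\delta$ to their states after $r$ iterations. During the last iteration, the new agents see all these states, which form a facet $T$ of~$L^r$. They output their own vertices of $\delta(T)^+$. This proves the claim, and both statements of the theorem follow for $n$ agents.
\end{proof}

\begin{remark}
The four-agent model $A^*$ can be chosen to solve $2$-set agreement. Let $\Sigma\subseteq|\bs|$ be the set of points whose largest barycentric coordinate is attained at least three times. It is a union of four segments, so in \cref{lem:realise} we can keep the sockets, the arcs and the blocks away from it. Each vertex of a fine subdivision of $A$ then selects an agent whose coordinate is largest at that vertex, and decides the input of this agent. At most two agents are selected in any simplex. Thus, with four agents, solving $2$-set agreement does not make task solvability decidable.
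\end{remark}

\section{Conclusion}

We have shown that the comparison of affine models is decidable for at most three processes, and undecidable from four on. For three processes, removing a single facet from the subdivision already makes the solvability of all tasks decidable. The hole lets the agents move freely inside a piece, so that only a small partial epistemic model has to be remembered. With four processes, the pieces themselves can be arranged in a grid.

Two questions remain open. First, we have made no attempt to optimise our algorithm, and we do not know the complexity of the three-process problem. Second, the affine tasks of \cref{sec:undec} are not link-connected. Kuznetsov and Rieutord suggested the link-connected ones as a natural subclass~\cite{KR20}, and our results do not say whether these can be compared effectively for four processes.

\end{document}
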